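\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bu}{B_{\mathbf u}}
\newcommand{\Bv}{B_{\mathbf v}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Sc}{\mathsf S}
\newcommand{\KL}{\operatorname{KL}}

\title[Orthogonality of weighted shifts]{Orthogonality of weighted shifts, Schur multipliers\\ and Fourier--Stieltjes sequences}
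\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Bu$ and $\Bv$ be weighted backward shifts on $\ell_p(\Z_+)$, $1\le p<\infty$, both having non-trivial invariant measures, and let $a_n=\log|u_1\cdots u_n/v_1\cdots v_n|$. We prove that $\Bu$ and $\Bv$ are non-orthogonal if and only if, for some $k$, the triangular matrix $(a_{k+n-m})_{m\le n}$ is a Schur multiplier on a set of integers of positive density. They admit equivalent non-trivial invariant measures if and only if $(a_n)$ is a Fourier--Stieltjes sequence. We also determine when these measures can be taken ergodic or mixing. Finally, we show that the Schur multiplier condition cannot be replaced by a Fourier--Stieltjes condition on a translate of a difference set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted shifts}
Fix $1\le p<\infty$ and a scalar field $\K=\R$ or $\C$. A bounded sequence $\mathbf u=(u_n)_{n\ge1}$ of non-zero scalars defines an operator $\Bu$ on $\ell_p=\ell_p(\Z_+)$ by $(\Bu x)_n=u_{n+1}x_{n+1}$. By an \emph{invariant measure} we always mean an invariant Borel probability measure, and we call it \emph{non-trivial} if it is not $\delta_0$.

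Put $U_0:=1$ and $U_n:=u_1\cdots u_n$. Bayart and Ruzsa \cite{BR} proved that $\Bu$ is frequently hypercyclic exactly when $\sum|U_n|^{-p}<\infty$. By a result of Grivaux, Matheron and Menet \cite[Proposition 2.1]{GMM}, the same condition characterizes the existence of a non-trivial invariant measure. We want to compare the invariant measures of two shifts $\Bu$ and $\Bv$, so we \emph{assume throughout} that
\begin{equation}\label{standing}
\sum_{n\ge0}|U_n|^{-p}<\infty\qquad\text{and}\qquad\sum_{n\ge0}|V_n|^{-p}<\infty,
\end{equation}
where $V_n:=v_1\cdots v_n$. All our criteria are expressed through
\[
\lambda_n:=U_n/V_n\qquad\text{and}\qquad a_n:=\log|\lambda_n|\qquad(n\ge0).
\]
Every bounded real sequence $a$ with $a_0=0$ occurs in this way: take
\begin{equation}\label{realize}
v_n:=2,\qquad u_n:=2e^{a_n-a_{n-1}}.
\end{equation}

\subsection{Orthogonality}
The following notion comes from \cite{GMM}.

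\begin{definition}
The shifts $\Bu$ and $\Bv$ are \emph{orthogonal} if every $\Bu$-invariant measure vanishing on $\{0\}$ is singular with respect to every $\Bv$-invariant measure vanishing on $\{0\}$.
\end{definition}

It was motivated by an observation of Charpentier, Ernst, Mestiri and Mouze \cite{CEMM}: two operators having equivalent ergodic measures with full support have a common frequently hypercyclic vector. The main problem of \cite{GMM}, stated there as Questions 1.2 and 7.1, is the following.

\begin{question}\label{mainq}
Which pairs of weights give orthogonal shifts?
\end{question}

If \eqref{standing} fails, the shifts are trivially orthogonal. Under \eqref{standing}, it is shown in \cite{GMM} that they are orthogonal if $a_n\to+\infty$ or $a_n\to-\infty$ along a union of longer and longer intervals. In the other direction, they are non-orthogonal if $\lambda_n$ is constant along an arithmetic progression, or if $a-c\in\ell_2$ for some constant $c$. The last condition is also shown to be necessary for non-orthogonality within several classes of product measures, a result related to Shepp's theorem \cite{Shepp}.

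The closest later work is a preprint of Zhao \cite{Zhao}, which we describe following its own summary. It gives similar shifts that are orthogonal, and non-orthogonal shifts without equivalent non-trivial invariant measures. It shows that equivalent non-trivial invariant product measures can be replaced by Gaussian ones, and it characterizes the existence of a common invariant measure. It also contains a necessary and sufficient test for orthogonality \cite[Theorem 21.5]{Zhao}: for every pair of integer parameters there must exist a finite certificate, built from rational polynomials on a finite cube. Thus ours is not the first equivalent condition for orthogonality. Our purpose is to identify the property of the sequence $(a_n)$ that is responsible for it, and to do the same for equivalence of invariant measures. No result of \cite{Zhao} is used below.

\subsection{Organization of the paper}
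Section \ref{sec2} sets up the tools. In Section \ref{sec3} we answer Question \ref{mainq}: the shifts are non-orthogonal if and only if there are $k\ge0$, a set $D$ of positive density and bounded sequences $(\xi_m)$, $(\eta_n)$ in a Hilbert space such that
\[
a_{k+n-m}=\langle\xi_m,\eta_n\rangle\qquad\text{for all $m\le n$ in $D$}
\]
(Theorem \ref{main}). In Section \ref{sec4} we prove that equivalent non-trivial invariant measures exist if and only if $a$ is the sequence of Fourier coefficients of a measure on the circle (Theorem \ref{equiv}). We then treat ergodic, mixing and product measures (Theorem \ref{ergodic}). These results suggest that non-orthogonality might simply mean that $a$ agrees with a Fourier--Stieltjes sequence on a translate of a difference set. In Section \ref{sec5} we show that this is false (Theorem \ref{counter}). Section \ref{sec6} contains two questions.

\section{Stationary measures and two Banach algebras}\label{sec2}

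\subsection{Stationary measures}
Let $\Omega:=\K^{\Z_+}$, with coordinate maps $X_n$ and unweighted backward shift $\sigma$. A $\sigma$-invariant probability measure on $\Omega$ is called \emph{stationary}. Define $M:\Omega\to\Omega$ by $Mx:=(\lambda_nx_n)_{n\ge 0}$, and write $MQ$ for the image under $M$ of a measure $Q$.

The Borel injection $J_{\mathbf u}:\ell_p\to\Omega$, $x\mapsto(U_nx_n)$, satisfies $J_{\mathbf u}\Bu=\sigma J_{\mathbf u}$, and $J_{\mathbf u}=MJ_{\mathbf v}$. This gives the following dictionary.

\begin{fact}\label{dict}
If $m_{\mathbf u}$ and $m_{\mathbf v}$ are invariant for $\Bu$ and $\Bv$, then $P:=J_{\mathbf u}m_{\mathbf u}$ and $Q:=J_{\mathbf v}m_{\mathbf v}$ are stationary, and $J_{\mathbf u}$ carries the pair $(m_{\mathbf u},m_{\mathbf v})$ to $(P,MQ)$. Conversely, any two stationary measures $P,Q$ under which $|X_0|^p$ is integrable arise in this way.
\end{fact}

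For the converse, note that $\E_P\sum|X_n/U_n|^p<\infty$ by \eqref{standing}, and likewise for $Q$. The correspondence preserves ergodicity, mixing, product structure, and the masses of $\{0\}$ and $\{x_0=0\}$.

For $t\in\R$, define $f_t:\K\to\C$ by $f_t(z):=|z|^{it}$ if $z\ne0$ and $f_t(0):=0$. Then
\begin{equation}\label{ft}
f_t(\lambda_nz)=e^{ita_n}f_t(z).
\end{equation}

\subsection{Fourier--Stieltjes sequences and Schur multipliers}
For a finite complex measure $\tau$ on the unit circle $\T$, put $\widehat\tau(n):=\int z^n\,d\tau(z)$. Let $\FS$ be the space of all sequences $(\widehat\tau(n))_{n\ge0}$, normed by the infimum of $\|\tau\|$ over all representing measures. It is a unital Banach algebra under pointwise multiplication. By duality, $b\in\FS$ if and only if $|\sum c_nb_n|\le C\sup_\T|\sum c_nz^n|$ for some $C$ and all finitely supported $(c_n)_{n\ge0}$.

If $P$ is stationary and $f,g\in L_2(P)$, the spectral theorem, applied to a unitary extension of $f\mapsto f\circ\sigma$, gives
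\begin{equation}\label{coef}
\bigl\|\bigl(\E_P[g\cdot f\circ\sigma^n]\bigr)_{n\ge0}\bigr\|_{\FS}\le\|f\|_2\,\|g\|_2 .
\end{equation}

For $\Gamma\subseteq\Z^2$, let $\Sc(\Gamma)$ be the space of functions on $\Gamma$ of the form $c(m,n)=\langle\xi_m,\eta_n\rangle$, where $(\xi_m)$ and $(\eta_n)$ are bounded families in a Hilbert space. The norm $\|c\|_\Gamma$ is the infimum of $\sup\|\xi_m\|\cdot\sup\|\eta_n\|$. These functions are the restrictions to $\Gamma$ of the Schur multipliers; see \cite[Chapter 5]{Pisier}. Taking direct sums and tensor products of the vectors, one sees that $\Sc(\Gamma)$ is a unital Banach algebra under pointwise multiplication. If $c$ is real, the Hilbert space may be taken real. We use three elementary properties.
\begin{itemize}
\item[(S1)] The function $(m,n)\mapsto\widehat\tau(n-m)$ has norm at most $\|\tau\|$.
\item[(S2)] The norm of a block diagonal matrix is the supremum of the norms of its blocks.
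\item[(S3)] Suppose that $\Gamma\subseteq\Gamma'$, that $\Gamma'\setminus\Gamma$ lies in $r$ diagonals $\{n-m=\text{const}\}$, and that $|c|\le b$ on $\Gamma'\setminus\Gamma$. Then $\|c\|_{\Gamma'}\le(r+1)\|c\|_\Gamma+rb$.
\end{itemize}
For (S3), extend $c|_\Gamma$ by means of its vectors, and correct one diagonal at a time using (S2).

In both algebras the norm dominates the supremum norm. The next lemma allows us to dispense with all moment assumptions on invariant measures.

\begin{lemma}\label{log}
Let $\mathcal A$ be a unital Banach algebra of functions on a set, whose norm dominates the supremum norm, and let $b$ be a real function on that set. Suppose that $\varphi_t=e^{itb}\psi_t$ for $t\in\R$, where $\varphi_t,\psi_t\in\mathcal A$ are norm continuous at $t=0$ and $\psi_0$ is invertible. Then $b\in\mathcal A$.
\end{lemma}

\begin{proof}
For small $t$ the element $\psi_t$ is invertible, and $e^{itb}=\varphi_t\psi_t^{-1}$ tends to $1$ in $\mathcal A$ as $t\to0$. Choose $t_0>0$ such that $\|e^{itb}-1\|<1$ for $0\le t\le t_0$. By continuity in $t$, this forces $|t_0b|<\pi/3$ at every point. Hence the series $-\sum_{j\ge1}(1-e^{it_0b})^j/j$, which converges in $\mathcal A$, has sum $it_0b$.
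\end{proof}

\subsection{Gaussian processes}
For a real Hilbert space $\mathcal H$, we denote by $(W(\eta))_{\eta\in\mathcal H}$ the centered Gaussian process with covariance $\langle\eta,\eta'\rangle$. We use the Cameron--Martin formula \cite[Chapter 14]{Janson} in the following form. For $\xi\in\mathcal H$, the process $(W(\eta)+\langle\xi,\eta\rangle)_\eta$ has the law that $(W(\eta))_\eta$ has after the underlying probability is multiplied by
\begin{equation}\label{CM}
\exp\bigl(W(\xi)-\|\xi\|^2/2\bigr).
\end{equation}
In Sections \ref{sec3} and \ref{sec4}, $(\varepsilon_n)$ denotes independent random variables, uniform on $\{z\in\K:|z|=1\}$ and independent of $W$. Their role is to absorb the arguments of the $\lambda_n$.

\section{A characterization of orthogonality}\label{sec3}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item $\Bu$ and $\Bv$ are not orthogonal.
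\item There exist an integer $k\ge0$, a set $D\subseteq\Z_+$ having a positive density, and bounded families $(\xi_m)_{m\in D}$, $(\eta_n)_{n\in D}$ in a Hilbert space such that
\begin{equation}\label{factor}
a_{k+n-m}=\langle\xi_m,\eta_n\rangle\qquad\text{for all $m\le n$ in $D$.}
\end{equation}
\item There exist $k\ge0$, $\delta>0$ and $C<\infty$ such that, for infinitely many $N$, one can find $D\subseteq[0,N)\cap\Z$ with $\#D\ge\delta N$ and vectors of norm at most $C$ satisfying \eqref{factor}.
\end{enumerate}
\end{theorem}

In particular, under \eqref{standing}, orthogonality depends only on the numbers $|\lambda_n|$, and not on $p$ or $\K$. For $D\subseteq\Z$, write $(D-D)^+:=\{n-m:\ m<n\text{ in }D\}$.

\begin{corollary}\label{suff}
If $a$ agrees with an element of $\FS$ on $k+(D-D)^+$, for some $k\ge0$ and some $D$ of positive upper Banach density, then $\Bu$ and $\Bv$ are not orthogonal. If $a$ is unbounded on every subset of $\Z_+$ with bounded gaps, then they are orthogonal.
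\end{corollary}

\begin{proof}
In the first case, (3) holds by (S1) and (S3), using finite pieces of translates of $D$. For the second assertion, \eqref{factor} makes $a$ bounded on $k+(D-D)^+$, and the difference set of a set of positive density has bounded gaps.
\end{proof}

This contains the criteria of \cite[Theorem 3.10 and Corollary 4.3]{GMM}. The theorem also detects orthogonality when $\lambda_n\to1$.

\begin{example}
Let $(r_n)$ be the Rudin--Shapiro sequence. Thus $r_n=\pm1$ and $\sup_\T|\sum_{n\le N}r_nz^n|=O(\sqrt N)$; see \cite{Rudin}. Define the weights by \eqref{realize} with $a_n:=r_nn^{-\alpha}$ for $n\ge1$, where $0<\alpha<1/2$. Then $\Bu$ and $\Bv$ have the same frequently hypercyclic vectors by \cite[Proposition 6.9]{GMM}, yet they are orthogonal.
\end{example}

\begin{proof}
Assume (2), and sum $r_{k+n-m}a_{k+n-m}$ over $m\in D\cap[0,N)$ and $n\in D\cap[2N,3N)$. The sum is at least a positive constant times $N^{2-\alpha}$ for large $N$. On the other hand, the matrix $(r_{k+n-m})$ with these indices has operator norm $O(\sqrt N)$, so the sum is $O(N^{3/2})$ by \eqref{factor}. This is a contradiction.
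\end{proof}

We now prove Theorem \ref{main}. The implication (2)$\implies$(3) is clear.

\begin{proof}[Proof of {\rm (1)}$\implies${\rm (2)}]
By Fact \ref{dict} there are stationary measures $P,Q$ vanishing on $\{0\}$ with $P\wedge MQ\ne0$. Put $R:=(P+Q)/2$. Then $\frac12(P\wedge MQ)$ is dominated by both $R$ and $MR$, so there are Borel functions $g,h:\Omega\to[0,1]$ with
\[
gR=M(hR)\ne0 .
\]
All expectations below refer to $R$.

Let $s_n:=f_0(X_n)$ be the indicator of $\{X_n\ne0\}$. Let $\mathcal F_L$ be the sigma-algebra generated by $(s_n)_{n\ge L}$, and let $\mathcal T:=\bigcap_L\mathcal F_L$. We need two properties of $\mathcal T$. First, $\E[Y\circ\sigma\mid\mathcal F_{L+1}]=\E[Y\mid\mathcal F_L]\circ\sigma$ for bounded $Y$, so the reverse martingale theorem gives
\begin{equation}\label{equivariance}
\E[Y\circ\sigma\mid\mathcal T]=\E[Y\mid\mathcal T]\circ\sigma .
\end{equation}
Second, $M^{-1}A=A$ for every $A\in\mathcal T$, because $M$ preserves supports. Hence \eqref{ft} gives $\E[gf_t(X_i)\mid\mathcal T]=e^{ita_i}\E[hf_t(X_i)\mid\mathcal T]$. By \eqref{equivariance}, for all $m,i\ge0$,
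\begin{equation}\label{condid}
\E[(g\circ\sigma^m)f_t(X_{m+i})\mid\mathcal T]=e^{ita_i}\,\E[(h\circ\sigma^m)f_t(X_{m+i})\mid\mathcal T].
\end{equation}

Put $\alpha:=\E[h\mid\mathcal T]$, $\beta:=\E[s_0\mid\mathcal T]$ and $h_L:=\E[h\mid\mathcal F_L]$. If $i\ge L$, then $s_i$ is $\mathcal F_L$-measurable. Therefore
\begin{equation}\label{split}
\E[(h\circ\sigma^m)s_{m+i}\mid\mathcal T]=(\alpha\circ\sigma^m)(\beta\circ\sigma^{m+i})+\E\bigl[((h_L-\alpha)\circ\sigma^m)\,s_{m+i}\mid\mathcal T\bigr].
\end{equation}

Since $hR\neq0$ and $R(\{0\})=0$, there is $k$ such that $\E[hs_k]>0$. As $\E[hs_k\mid\mathcal T]\le\min(\alpha,\beta\circ\sigma^k)$, there is $\epsilon>0$ such that the set $\{\alpha\ge\epsilon,\ \beta\circ\sigma^k\ge\epsilon\}$ has positive measure. Consider
\[
\Delta_L:=\E[(h_L-\alpha)^2\mid\mathcal T],\qquad
\Theta_j:=\E\Bigl[\sup_{|t|\le1/j}|f_t(X_k)-f_0(X_k)|^2\,\Bigm|\,\mathcal T\Bigr].
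\]
We have $\Delta_L\to0$ in $L_1$ by the reverse martingale theorem, and $\Theta_j\to0$ almost surely by dominated convergence. Using Egorov's theorem, choose $L\ge k$ and a set $E$ with $R(E)>0$ on which
\begin{equation}\label{goodset}
\alpha\ge\epsilon,\qquad\beta\circ\sigma^k\ge\epsilon,\qquad\Delta_L\le\epsilon^4/4,\qquad\Theta_j\to0\text{ uniformly}.
\end{equation}

Let $(R_\omega)$ be a regular conditional probability for $R$ given $\mathcal T$. By the pointwise ergodic theorem,
\[
D:=\{m\ge0:\ \sigma^m\omega\in E\}
\]
has a positive density for a set of $\omega$ of positive measure. Fix such an $\omega$ at which the following countably many identities hold, with conditional expectations computed as $R_\omega$-integrals: \eqref{condid} for rational $t$, \eqref{split}, and the iterates of \eqref{equivariance} for the integrands defining $\Delta_L$ and $\Theta_j$. By dominated convergence, \eqref{condid} then holds at $\omega$ for all $t$.

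On $\Gamma:=\{(m,n)\in D^2:\ k+n-m\ge L\}$, define
\[
\varphi_t(m,n):=\int(g\circ\sigma^m)f_t(X_{n+k})\,dR_\omega,\qquad
\psi_t(m,n):=\int(h\circ\sigma^m)f_t(X_{n+k})\,dR_\omega .
\]
These are inner products of bounded families in $L_2(R_\omega)$, so they belong to $\Sc(\Gamma)$. By \eqref{condid},
\[
\varphi_t(m,n)=e^{ita_{k+n-m}}\,\psi_t(m,n).
\]
For $|t|\le1/j$, both $\|\varphi_t-\varphi_0\|_\Gamma$ and $\|\psi_t-\psi_0\|_\Gamma$ are at most $\sup_{n\in D}\Theta_j(\sigma^n\omega)^{1/2}$. This tends to $0$ as $j\to\infty$, by \eqref{goodset}.

By \eqref{split}, $\psi_0$ is a sum of two terms. The first is $\alpha(\sigma^m\omega)\beta(\sigma^{n+k}\omega)$, whose reciprocal has norm at most $\epsilon^{-2}$ in $\Sc(\Gamma)$. The second has norm at most $\sup_{m\in D}\Delta_L(\sigma^m\omega)^{1/2}\le\epsilon^2/2$. Hence $\psi_0$ is invertible, and Lemma \ref{log} shows that $(a_{k+n-m})$ belongs to $\Sc(\Gamma)$. Only finitely many diagonals of $\{m\le n\}$ are missing from $\Gamma$, so (S3) gives (2).
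\end{proof}

\begin{proof}[Proof of {\rm (3)}$\implies${\rm (1)}]
By (S3), after increasing $C$ we may assume that \eqref{factor} holds for all $m,n\in D$ with $k+n-m\ge0$, in a real Hilbert space. Fix $N$ and $D$ as in (3), and put
\[
Z_n:=\varepsilon_ne^{W(\eta_n)}\quad(n\in D),\qquad Z_n:=0\quad(n\in\Z\setminus D).
\]
Let $R_m$ be the law on $\Omega$ of the random sequence $Z^{(m)}:=(Z_{m-k+i})_{i\ge0}$, so that $\sigma R_m=R_{m+1}$.

Let $m\in D$. The variable $Z_n$ occupies position $i=k+n-m$ in $Z^{(m)}$, and $|\lambda_i|=e^{\langle\xi_m,\eta_n\rangle}$ when $n\in D$. Therefore $MR_m$ is the law of $Z^{(m)}$ after the underlying probability $\mathbb P$ is multiplied by the density \eqref{CM} with $\xi=\xi_m$. On the event $\{W(\xi_m)\ge0\}$, this density is at least $c:=e^{-C^2/2}$. Let $\nu_m$ be the image under $Z^{(m)}$ of the measure $c\,\one_{\{W(\xi_m)\ge0\}}\mathbb P$. Then
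\[
\nu_m\le R_m,\qquad\nu_m\le MR_m,\qquad\nu_m(\Omega)\ge c/2,\qquad\int|X_k|^{-1}d\nu_m\le e^{C^2/2},
\]
the last inequality because the $k$-th coordinate of $Z^{(m)}$ is $Z_m$.

Set $R^N:=\frac1N\sum_{0\le m<N}R_m$ and $\nu^N:=\frac1N\sum_{m\in D}\nu_m$. We have $\int|X_i|^pdR^N\le e^{p^2C^2/2}$ for every $i$, so the measures $R^N$ and $\nu^N$ form tight families on $\Omega$. Let $(R,\nu)$ be a weak limit point as $N\to\infty$. Since $\|\sigma R^N-R^N\|\le2/N$, the measure $R$ is stationary. Moreover $\nu\le R$, $\nu\le MR$ and $\nu(\Omega)\ge c\delta/2$. By lower semicontinuity, $\int|X_0|^pdR<\infty$ and $\int|X_k|^{-1}d\nu<\infty$. In particular, $\nu(\{0\})=0$.

Let $P$ be $R$ conditioned on $\Omega\setminus\{0\}$. This measure is stationary, and $\nu$ is dominated by both $P$ and $MP$. Fact \ref{dict}, applied with $Q:=P$, gives (1).
\end{proof}

\section{Equivalent invariant measures}\label{sec4}

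\subsection{The general case}
By \cite[Proposition 3.8]{GMM}, condition (2) below implies that $a$ is bounded. The next theorem gives the exact condition.

\begin{theorem}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item $\Bu$ and $\Bv$ admit non-trivial invariant measures with $m_{\mathbf u}\ll m_{\mathbf v}$.
\item They admit non-orthogonal invariant measures vanishing on the hyperplane $\{x_0=0\}$.
\item They admit equivalent invariant measures with full support.
\item $a\in\FS$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1). To show that each of (1) and (2) implies (4), let $P,Q$ be given by Fact \ref{dict}. Whenever $g,h\ge0$ are bounded functions with $gP=M(hQ)$, we put
\begin{equation}\label{phipsi}
\varphi_t(n):=\E_P[gf_t(X_n)],\qquad\psi_t(n):=\E_Q[hf_t(X_n)].
\end{equation}
By \eqref{ft} we have $\varphi_t=e^{ita}\psi_t$. By \eqref{coef} and dominated convergence, $\varphi_t$ and $\psi_t$ belong to $\FS$ and depend continuously on $t$. In view of Lemma \ref{log}, it is enough to choose $g$ and $h$ so that $\varphi_0=\psi_0$ is invertible.

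Under (2), take $gP:=P\wedge MQ$. Since almost surely no coordinate vanishes, $\varphi_0$ is a positive constant.

Under (1), we have $P\ll MQ$ and $c:=P(X_0\ne0)>0$. Let $g$ be the indicator of $\{dP/d(MQ)\le K\}$, with $K$ so large that $\|1-g\|_{L_2(P)}<c$. Then $gP=M(hQ)$ with $0\le h\le K$. Since $c-\varphi_0(n)=\E_P[(1-g)f_0(X_n)]$, inequality \eqref{coef} gives $\|c-\varphi_0\|_\FS<c$. So $\varphi_0$ is invertible.

Now assume (4), and write $a_n=c+\widehat\tau(n)$ with $c\in\R$. One may take $c=0$, but the extra freedom will be useful later. Regard $L_2(|\tau|)$ as a real Hilbert space, and let $\eta_n(z):=z^n$ and $\xi:=\overline{d\tau/d|\tau|}$. Then $\langle\xi,\eta_n\rangle=a_n-c$. Let $(G_n)$ be standard Gaussian variables, independent of each other and of everything else, and put
\begin{equation}\label{lognormal}
Y_n:=\varepsilon_n\exp\bigl(W(\eta_n)+G_n\bigr).
\end{equation}
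Let $Q$ be the law of $(Y_n)$ and $P$ the law of $(e^cY_n)$. Both are stationary, with moments of all orders. The measure $MQ$ is the law of $(e^cY_ne^{\langle\xi,\eta_n\rangle})$, so $MQ\sim P$ by the Cameron--Martin formula. Fact \ref{dict} gives equivalent invariant measures, and they vanish on $\{x_0=0\}$. Hence (2) holds.

It remains to check that the law of $(Y_n/V_n)$ has full support in $\ell_p$. Given $r>0$, the event $\{\sum_{n>N}|Y_n/V_n|^p<r\}$ has positive probability for all large $N$. It depends only on $W$ and $(\varepsilon_n,G_n)_{n>N}$. Conditionally on these variables, $(Y_0,\dots,Y_N)$ has full support in $\K^{N+1}$. So every ball centered at a finitely supported vector has positive measure, which proves (3).
\end{proof}

\subsection{Ergodic, mixing and product measures}
Part (a) of the next theorem says exactly when the approach of \cite{CEMM} through equivalent ergodic measures is available. Part (c) removes the assumptions on the marginals made in \cite[Theorems 5.13 and 6.11]{GMM} for this conclusion. For equivalent product measures it was obtained in \cite{Zhao}.

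\begin{theorem}\label{ergodic}
The shifts $\Bu$ and $\Bv$ admit
\begin{enumerate}
\item[(a)] equivalent non-trivial ergodic invariant measures if and only if $a_n=c+\widehat\tau(n)$ for all $n\ge0$, for some $c\in\R$ and some measure $\tau$ without atoms;
\item[(b)] equivalent non-trivial strongly mixing invariant measures if and only if $a\in\FS$ and $(a_n)$ converges;
\item[(c)] non-orthogonal non-trivial invariant product measures if and only if $a-c\in\ell_2$ for some $c\in\R$.
\end{enumerate}
In each case the measures can be chosen equivalent and with full support.
\end{theorem}

\begin{example}
The sequence $1/\log(n+2)$ is convex and decreases to $0$, so it belongs to $\FS$ by \cite[Theorem I.4.1]{Katz}. For $a_n:=1/\log(n+2)-1/\log2$, the shifts given by \eqref{realize} therefore have equivalent mixing measures with full support. However, their non-trivial invariant product measures are always orthogonal.
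\end{example}

\begin{proof}[Proof of Theorem \ref{ergodic}]
We begin with sufficiency. For (c), this is \cite[Corollary 5.8]{GMM}, which provides equivalent Gaussian product measures with full support.

For (a) and (b) we use \eqref{lognormal}. A stationary Gaussian sequence is weakly mixing if its spectral measure has no atoms, and strongly mixing if its covariance tends to $0$; see \cite[Chapter 14]{CFS}. Both properties pass to the product with a Bernoulli system, and to factors. The spectral measure of $(W(\eta_n))$ is the symmetrization of $|\tau|$, which settles (a). For (b), take $c:=\lim a_n$, so that $\widehat\tau(n)\to0$ as $n\to+\infty$. Approximating $d|\tau|/d\tau$ by trigonometric polynomials in $L_1(|\tau|)$, we get $\widehat{|\tau|}(n)\to0$, as required.

For necessity, let $P,Q$ be given by Fact \ref{dict}, and put $c_P(t):=\E_Pf_t(X_0)$ and $c_Q(t):=\E_Qf_t(X_0)$. These functions are continuous and positive at $0$, so they do not vanish for small $t$.

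(a) By Theorem \ref{equiv}, $a\in\FS$. Fix a small $t>0$ with $|ta_n|\le\pi/4$ for all $n$, and put $\gamma_N:=\frac1N\sum_{n<N}e^{ita_n}$. The averages $\frac1N\sum_{n<N}f_t(X_n)$ tend to $c_P(t)$ almost everywhere for $P$, hence for $MQ$. Integrating with respect to $MQ$ gives $\gamma_Nc_Q(t)\to c_P(t)$. Exchanging the two shifts gives $\overline{\gamma_N}c_P(t)\to c_Q(t)$. So $\gamma_N$ tends to a number of modulus $1$, necessarily of the form $e^{itc}$ with $|tc|\le\pi/4$. It follows that $\frac1N\sum_{n<N}|e^{ita_n}-e^{itc}|^2\to0$, and hence that $\frac1N\sum_{n<N}|a_n-c|^2\to0$. Writing $a-c=\widehat\tau$, we conclude that
\[
\tau(\{z\})=\lim_{N\to\infty}\frac1N\sum_{n<N}\bar z^{\,n}\widehat\tau(n)=0\qquad\text{for every }z\in\T.
\]

(b) Again $a\in\FS$. Write $P=M(hQ)$ with $h\in L_1(Q)$. Then $c_P(t)=e^{ita_n}\E_Q[hf_t(X_n)]$, and the last factor tends to $c_Q(t)$ because $Q$ is mixing. So $e^{ita_n}$ converges for all small $t$. Since $a$ is bounded, it converges.

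(c) The coordinates are independent and identically distributed under $P$, and also under $Q$. Take $gP:=P\wedge MQ$ in \eqref{phipsi}, and let $\kappa>0$ be the mass of this measure. By Bessel's inequality, the sequences $\varphi_t-\kappa c_P(t)$ and $\psi_t-\kappa c_Q(t)$ belong to $\ell_2$. Hence
\[
\bigl(e^{ita_n}-c_P(t)/c_Q(t)\bigr)_{n\ge0}\in\ell_2\qquad\text{for all small }t .
\]
For small $t_1>0$, it follows that $\int_0^{t_1}e^{ita_n}dt$ tends to $\int_0^{t_1}(c_P/c_Q)\,dt\ne0$. So $a$ is bounded. Choosing $t>0$ with $|ta_n|\le\pi/4$ for all $n$, we obtain $a-c\in\ell_2$ for some $c$.
\end{proof}

\section{Non-orthogonality without Fourier--Stieltjes sequences}\label{sec5}

It is natural to ask whether the first condition of Corollary \ref{suff} is necessary for non-orthogonality. It is not.

\begin{theorem}\label{counter}
There exist positive weights satisfying \eqref{standing}, with $\lambda_n\to1$, such that $\Bu$ and $\Bv$ are not orthogonal and the following holds. For every $k\ge0$ and every $D\subseteq\Z$ of positive upper Banach density, no element of $\FS$ agrees with $a$ on $k+(D-D)^+$.
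\end{theorem}

The idea is to find a weight on the integers that is large on every difference set of a dense set, but small on the differences issuing from any one point of a particular dense set. The use of almost invariant functions on large cubes, and their inductive assembly, come from the constructions of K\v r\'\i\v z \cite{Kriz}, Forrest \cite{Forrest} and Griesmer \cite{Griesmer} in the theory of recurrence. Coupling one coordinate at a time under an entropy bound is Marton's method \cite{Marton}.

\subsection{Difference sets in large cubes}
Fix $q\ge3$ and let $I:=\{0,\dots,q-1\}$. For $0<\kappa\le1/2$, define a probability $\rho_\kappa$ on $I^2$ by
\[
\rho_\kappa(y,y'):=\frac{1-\kappa}{q}\,\one_{\{y\equiv y'+1\bmod q\}}+\frac\kappa{q^2}.
\]
Both marginals equal the uniform law $\pi_0$. Let $\mu_\kappa$ be the law of the integer $y-y'$ under $\rho_\kappa$. Each of the two \emph{main values} $1$ and $1-q$ has $\mu_\kappa$-mass at least $1/(2q)$. Any other $d\in I-I$ has mass $\kappa(q-|d|)/q^2$. We call $\kappa$ \emph{dyadic} if $\kappa=2^{-l}$ with $l\ge1$.

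\begin{lemma}\label{entropy}
There is a constant $C_q$ such that, for every $N$ and all $F,F'\subseteq I^N$ of density at least $\delta$,
\[
\sum_{\kappa\text{ dyadic}}\kappa\,\log\frac1{\mu_\kappa^{\otimes N}(F-F')}\le C_q\log\frac1\delta .
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $q$, and $\KL$ denotes relative entropy.

We first treat one coordinate. Let $\pi,\pi'$ be laws on $I$, and let $s$ be the larger of $\|\pi-\pi_0\|_1$ and $\|\pi'-\pi_0\|_1$. Consider the linear map sending a real matrix on $I^2$ to its two marginals and its sums along the diagonals $y-y'=d$, for $d$ not a main value. An element of the annihilator of its range is a triple $(f,g,h)$ such that $f(y)+g(y')+h(y-y')=0$ on $I^2$, with $h$ zero at the main values. Comparing $(y,y')$ with $(y+1,y'+1)$ shows that $f$ and $g$ are affine with opposite slopes. So $h$ is affine with two zeros. Hence $h=0$, and $f=-g$ is constant.

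It follows that $(\pi-\pi_0,\pi'-\pi_0,0)$ lies in the range. Using a linear right inverse, we obtain a preimage $e$ with $\max|e|\le C_0s/q^2$.

Put $\kappa':=\max(\kappa,C_0s)$. If $\kappa'\le1/2$, then $\rho_{\kappa'}+e$ is non-negative, and it is a coupling of $\pi$ and $\pi'$. The law $\mu$ of the difference equals $(\kappa'/\kappa)\mu_\kappa$ off the main values. At the main values it differs from $\mu_\kappa$ by $O(s)$. There are three cases.
\begin{itemize}
\item If $\kappa'=\kappa$, then $\KL(\mu\,|\,\mu_\kappa)\le\sum(\mu-\mu_\kappa)^2/\mu_\kappa=O(s^2)$.
\item If $\kappa<\kappa'\le1/2$, then $\KL(\mu\,|\,\mu_\kappa)\le\kappa'\log(\kappa'/\kappa)+O(s)=O(s^{3/2}\kappa^{-1/2})$.
\item If $\kappa'>1/2$, take any coupling. Then $\KL(\mu\,|\,\mu_\kappa)\le\log(q^2/\kappa)=O(s^{3/2}\kappa^{-1/2})$.
\end{itemize}
In all cases we have a coupling such that
\begin{equation}\label{onestep}
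\kappa\KL(\mu\,|\,\mu_\kappa)\le C\,\Psi_\kappa(s),\qquad\text{where }\ \Psi_\kappa(s):=\kappa s^2+\kappa^{1/2}s^{3/2}\one_{\{\kappa<C_0s\}} .
\end{equation}
Note that $\sum_{\kappa\text{ dyadic}}\Psi_\kappa(s)=O(s^2)$.

Now let $Y$ be uniform on $F$. Let $\pi_i$ be the conditional law of $Y_i$ given $Y_1,\dots,Y_{i-1}$, and put $s_i:=\|\pi_i-\pi_0\|_1$. By Pinsker's inequality and the chain rule, $\sum_i\E s_i^2\le2\log(1/\delta)$. Define $Y',\pi_i',s_i'$ similarly from $F'$.

For a given $\kappa$, couple $Y$ and $Y'$ one coordinate at a time, applying the above coupling to $\pi_i$ and $\pi_i'$ at step $i$. The law $\nu$ of $Y-Y'$ is supported on $F-F'$. By Jensen's inequality, the chain rule, convexity of relative entropy and \eqref{onestep},
\[
\kappa\log\frac1{\mu_\kappa^{\otimes N}(F-F')}\le\kappa\KL(\nu\,|\,\mu_\kappa^{\otimes N})\le C\sum_i\E\bigl[\Psi_\kappa(s_i)+\Psi_\kappa(s_i')\bigr].
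\]
The laws of $s_i$ and of $s_i'$ do not depend on $\kappa$. Summing over $\kappa$ gives the result.
\end{proof}

\begin{lemma}\label{cube}
Let $q\ge3$ and $\delta,\epsilon\in(0,1)$. There exist $N$, a function $w:(I-I)^N\to[0,\epsilon]$, a map $\theta:(\Z/q\Z)^N\to\Z/q\Z$ and a set $G\subseteq(\Z/q\Z)^N$ of density at least $1-\epsilon$ such that:
\begin{enumerate}
\item[(a)] $\sum_{d\in F-F'}w(d)\ge1/\epsilon$ for all $F,F'\subseteq I^N$ of density at least $\delta$;
\item[(b)] for every $x\in G$ and each choice of sign, $\sum\{w(d):\ \theta(x\pm d)\ne\theta(x)\pm1\}\le\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta:=e^{2\pi i/q}$ and $\Sigma(x):=N^{-1/2}\sum_l\zeta^{x_l}$. The rays $\R_+\zeta^j$ cut the plane into $q$ sectors, numbered cyclically. Let $\theta(x)$ be the number of the sector containing $\Sigma(x)$, with any convention on the rays. Let $G$ be the set of $x$ such that $\Sigma(x)$ is at distance at least $\eta$ from the rays. Since $q\ge3$, the law of $\Sigma$ under the uniform measure tends to a non-degenerate planar Gaussian law. So we can fix $\eta\in(0,1)$ such that $G$ has density at least $1-\epsilon$ for all large $N$. Put $c:=\eta^2/144$.

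Let $x\in G$, let $d$ have law $\mu_\kappa^{\otimes N}$, and assume $N\ge\kappa^{-2}$. The mean of $\Sigma(x\pm d)$ is $(1-\kappa)\zeta^{\pm1}\Sigma(x)$. This point lies in the sector $\theta(x)\pm1$, at distance at least $\eta/2$ from the rays. The variables $\zeta^{x_l\pm d_l}$ are independent, have modulus $1$, and have variance at most $2\kappa$. Bernstein's inequality, applied to real and imaginary parts with threshold $\eta\sqrt{N/8}\le\kappa N$, gives
\begin{equation}\label{bernstein}
\mu_\kappa^{\otimes N}\{d:\ \theta(x\pm d)\ne\theta(x)\pm1\}\le4\exp\Bigl(-\frac{\eta^2N/8}{6\kappa N}\Bigr)=4e^{-3c/\kappa}.
\end{equation}

Choose a finite set $\mathcal K$ of more than $c^{-1}C_q\log(1/\delta)$ dyadic numbers, so small that $4\sum_{\kappa\in\mathcal K}e^{-c/\kappa}\le\epsilon$. Define
\[
w:=\sum_{\kappa\in\mathcal K}e^{2c/\kappa}\mu_\kappa^{\otimes N}.
\]
For $N$ large, (b) follows from \eqref{bernstein}, and $w\le\epsilon$ because $\max\mu_\kappa<1$. Given $F$ and $F'$, Lemma \ref{entropy} provides $\kappa\in\mathcal K$ with $\mu_\kappa^{\otimes N}(F-F')\ge e^{-c/\kappa}$. So the sum in (a) is at least $e^{c/\kappa}\ge1/\epsilon$.
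\end{proof}

\subsection{A lower bound for norms of measures}
The next lemma converts the total weight of a difference set into a Fourier--Stieltjes norm.

\begin{lemma}\label{blowup}
Let $\Delta$ be a finite set and $\delta\in(0,1)$. There exist an integer $H$ and real sequences $b_d$ on $\Z$, $d\in\Delta$, each the Fourier transform of a probability measure, with the following property.

Let $E\subseteq\Delta$ and let $\rho$ be a positive measure on $\T$. For each $d\in E$, let $w_d\ge0$, and let $F_d,F_d'$ be sets of at least $\delta H$ integers, each contained in a block of $H$ consecutive integers. Suppose that there are measures $\nu_d$ with $|\nu_d|\le\rho$ and $\widehat{\nu_d}=w_db_d$ on $F_d-F_d'$. Then $\rho(\T)\ge\frac14\sum_{d\in E}w_d$.
\end{lemma}

\begin{proof}
Put $\gamma:=(\delta/2)^{\#\Delta}$. Choose an even integer $n\ge50/\gamma$ and an integer $H>4\cdot5^{n\#\Delta}$. Let $Z_d$, $d\in\Delta$, be disjoint sets, each consisting of $n/2$ pairs $e^{\pm2\pi i5^l/H}$ with $1\le l\le n\#\Delta$. Let $Z$ be their union, and put
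\[
b_d(h):=\frac1n\sum_{z\in Z_d}z^h .
\]
Expansions in base $5$ with digits in $\{-2,\dots,2\}$ are unique. So each number other than $1$ has at most two representations as a quotient of two elements of $Z$.

If $\Lambda\subseteq[0,H)\cap\Z$, averaging over translates gives an integer $t$ with $\#(\Lambda\cap(F_d-t))\ge(\delta/2)\#\Lambda$. Iterating over $d\in E$, we find sets $\Lambda,\Lambda'\subseteq[0,H)\cap\Z$ of size at least $\gamma H$ and integers $t_d,t_d'$ such that $\Lambda+t_d\subseteq F_d$ and $\Lambda'+t_d'\subseteq F_d'$ for all $d\in E$.

Give $\Lambda$ its uniform probability. For $z\in\T$, let $\mathbf e_z\in L_2(\Lambda)$ be the unit vector $h\mapsto z^h$. Let $T:\C^Z\to L_2(\Lambda)$ send the basis vector indexed by $z$ to $\mathbf e_z$. By Parseval's identity on $\Z/H\Z$ and the property of $Z$ just noted,
\[
\|T^*T-\mathrm{Id}\|_{HS}^2\le2H/\#\Lambda\le2/\gamma .
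\]
Let $\Pi$ be the spectral projection of $TT^*$ for the interval $[0,2]$, and put $\mathbf f_z:=\Pi\mathbf e_z$ for $z\in Z$. Then
\begin{equation}\label{bessel}
\sum_{z\in Z}|\langle\mathbf e,\mathbf f_z\rangle|^2\le2\|\mathbf e\|^2\qquad\text{for all }\mathbf e\in L_2(\Lambda).
\end{equation}
The matrix $T^*\Pi T=(\langle\mathbf e_{z'},\mathbf f_z\rangle)$ is obtained from $T^*T$ by replacing the eigenvalues larger than $2$ by $0$. It is therefore also within $B:=\sqrt{2/\gamma}$ of the identity in Hilbert--Schmidt norm. Define $\mathbf e_z'$ and $\mathbf f_z'$ in $L_2(\Lambda')$ in the same way.

Fix $d\in E$ and put $t:=t_d-t_d'$. For $h\in\Lambda$ and $h'\in\Lambda'$ we have $\widehat{\nu_d}(t+h-h')=w_db_d(t+h-h')$. Multiply by $\bar z^{\,t}\,\overline{\mathbf f_z(h)}\,\mathbf f_z'(h')$, average over $h$ and $h'$, and sum over $z\in Z_d$. This gives
\[
\int\sum_{z\in Z_d}(x\bar z)^t\langle\mathbf e_x,\mathbf f_z\rangle\overline{\langle\mathbf e_x',\mathbf f_z'\rangle}\,d\nu_d(x)
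=\frac{w_d}n\sum_{z,z'\in Z_d}(z'\bar z)^t\langle\mathbf e_{z'},\mathbf f_z\rangle\overline{\langle\mathbf e_{z'}',\mathbf f_z'\rangle}.
\]
By the Cauchy--Schwarz inequality, the double sum differs from $n$ by at most $2B\sqrt n+B^2\le n/2$. So the left side has modulus at least $w_d/2$. Summing over $d$ and using \eqref{bessel}, we obtain
\[
\frac12\sum_{d\in E}w_d\le\int\sum_{z\in Z}|\langle\mathbf e_x,\mathbf f_z\rangle|\,|\langle\mathbf e_x',\mathbf f_z'\rangle|\,d\rho(x)\le2\rho(\T).\qedhere
\]
\end{proof}

\subsection{The construction}
\begin{proof}[Proof of Theorem \ref{counter}]
Let $(k_j)_{j\ge1}$ take every value in $\Z_+$ infinitely often. Put $\delta_j:=1/(j+1)$, $K_j:=2/\delta_j$ and $\epsilon_j:=2^{-j-3}/K_j$. Starting from $T_0:=1$ and $A_0:=2\Z$, we construct increasing integers $T_j$, periodic sets $A_j\subseteq\Z$, and real sequences $a^{(j)}$ on $\Z$, supported in $(T_{j-1},T_j]$ and bounded by $\epsilon_j$, with the following properties.
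\begin{enumerate}
\item[(i)] $A_j$ contains no two consecutive integers, and $\operatorname{dens}A_j\ge\operatorname{dens}A_{j-1}-2\epsilon_j$.
\item[(ii)] The function $(x,y)\mapsto\sum_{i\le j}a^{(i)}(y-x)$ has norm at most $\sum_{i\le j}2^{-i}$ in $\Sc(A_j\times A_j)$.
\item[(iii)] If $D$ has upper Banach density greater than $4\delta_j$, and $\widehat\tau=a^{(j)}$ on the set $(k_j+(D-D)^+)\cap(T_{j-1},T_j]$, then $\|\tau\|\ge1/(4\epsilon_j)$.
\end{enumerate}

Granting this, put $a:=\sum_ja^{(j)}$ and define the weights by \eqref{realize}. Then $\lambda_n\to1$. Each $A_j$ has density at least $1/4$, so some translate of $A_j$ has at least $T_j/4$ points in $[0,T_j)$. By (ii), condition (3) of Theorem \ref{main} holds with $k=0$, and the shifts are not orthogonal. On the other hand, suppose that $\widehat\tau=a$ on $k+(D-D)^+$, where $D$ has positive upper Banach density. Then (iii) applies to all large $j$ with $k_j=k$, which is impossible since $\epsilon_j\to0$.

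We now carry out step $j$, and drop the index $j$ from $k,\delta,K,\epsilon$.

\smallskip
\emph{Definition of $a^{(j)}$.} Let $q\ge3$ be a period of $A_{j-1}$. Take $N,w,\theta,G$ from Lemma \ref{cube}, and then $H$ and $(b_d)$ from Lemma \ref{blowup} with $\Delta:=(I-I)^N$. With $L_0:=1$, choose $L_1,\dots,L_{N+1}$ successively so that $qL_{i-1}$ divides $L_i$ and
\[
\frac{2t_i+1}{L_i}\le\frac\epsilon N,\qquad\text{where }\ t_i:=T_{j-1}+k+q(L_1+\dots+L_{i-1}).
\]
Put $L:=L_{N+1}$ and $r(d):=\sum_{i\le N}d_iL_i$. The integers $k+r(d)+Lh$, for $d\in\Delta$ and $h\ge1$, are distinct and greater than $T_{j-1}$.

Let $\chi:=\frac1H\one_{[0,H)}*\one_{[1,KH]}$, a convolution on $\Z$. This function takes values in $[0,1]$, has finite support in $[1,\infty)$, and equals $1$ on $[H,KH]$. By the Cauchy--Schwarz inequality, it is the Fourier transform of a measure of norm at most $\sqrt K$. Define $c_d$ on $\Z$ by
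\[
c_d(k+r(d)+Lh):=\chi(h)b_d(h)\qquad(h\in\Z),
\]
and by $c_d:=0$ off this progression. Then $c_d$ is also the transform of a measure of norm at most $\sqrt K$. Put $a^{(j)}:=\sum_dw(d)c_d$, and choose $T_j$ beyond the supports of all the $c_d$ and at least $k+qNL_N+LKH$. The supports of the $c_d$ are disjoint, so $|a^{(j)}|\le\epsilon$.

\smallskip
\emph{Definition of $A_j$.} For $x\in\Z$, let $\bar x:=(\lfloor x/L_i\rfloor\bmod q)_{1\le i\le N}$. If $x$ is uniform modulo $L$, then $(x\bmod q,\bar x)$ is uniform on $(\Z/q\Z)^{N+1}$. Call $x$ \emph{safe} if $\operatorname{dist}(x,L_i\Z)>t_i$ for all $i\le N$. The unsafe integers have density at most $\epsilon$. If $x$ is safe, then
\begin{equation}\label{digits}
\bar y=\bar x\ \text{ when }|y-x|\le T_{j-1},\qquad\bar y=\bar x+d\ \text{ when }y-x\in k+r(d)+L\Z .
\end{equation}
Since $A_{j-1}$ is $q$-periodic, we may define
\[
A_j:=\bigl\{x\text{ safe}:\ \bar x\in G\ \text{ and }\ x-(k+1)\theta(\bar x)\in A_{j-1}\bigr\}.
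\]
This set is $L$-periodic. The last condition in its definition has density $\operatorname{dens}A_{j-1}$, because $x\bmod q$ and $\bar x$ are independent. This gives the density bound in (i).

\smallskip
\emph{Proof of {\rm (i)} and {\rm (ii)}.} Split $A_j$ according to the value of $\theta(\bar x)$. Each piece is contained in a translate of $A_{j-1}$. By \eqref{digits}, distinct pieces are more than $T_{j-1}$ apart. This completes the proof of (i). By (S2), it also shows that the function $\sum_{i<j}a^{(i)}(y-x)$ has norm at most $\sum_{i<j}2^{-i}$ in $\Sc(A_j\times A_j)$.

Suppose that $x,y\in A_j$ and $c_d(y-x)\ne0$. Then $\bar y=\bar x+d$ and $y\equiv x+k\pmod q$. If we had $\theta(\bar y)=\theta(\bar x)+1$, then
\[
y-(k+1)\theta(\bar y)\equiv x-(k+1)\theta(\bar x)-1\pmod q,
\]
and $A_{j-1}$ would contain two consecutive integers. So $\theta(\bar y)\ne\theta(\bar x)+1$. Consequently, on $A_j\times A_j$ we have $c_d(y-x)=\alpha_d(x)\,c_d(y-x)\,\beta_d(y)$, where
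\[
\alpha_d(x):=\one_{\{\theta(\bar x+d)\ne\theta(\bar x)+1\}},\qquad\beta_d(y):=\one_{\{\theta(\bar y-d)\ne\theta(\bar y)-1\}}.
\]
Write $c_d(y-x)=\langle\xi_x^d,\eta_y^d\rangle$ with vectors of norm at most $K^{1/4}$, as in (S1). Then, on $A_j\times A_j$,
\[
a^{(j)}(y-x)=\Bigl\langle\bigoplus_d\sqrt{w(d)}\,\alpha_d(x)\xi_x^d,\ \bigoplus_d\sqrt{w(d)}\,\beta_d(y)\eta_y^d\Bigr\rangle .
\]
By Lemma \ref{cube}(b), both vectors have squared norm at most $\epsilon\sqrt K\le2^{-j}$. This proves (ii).

\smallskip
\emph{Proof of {\rm (iii)}.} By averaging over a long interval in which $D$ is dense, we find $x_0$ such that $D$ contains a proportion at least $4\delta$ of the points
\[
x_0+r(y)+Lh,\qquad y\in I^N,\quad0\le h<KH.
\]
Cut $[0,KH)$ into $K$ blocks of length $H$. For at least $2\delta K=4$ of these blocks, the proportion is at least $2\delta$ when $h$ is restricted to the block. Choose two such blocks $J$ and $J'$ that are not adjacent, with $J$ to the right of $J'$. Then $J-J'\subseteq[H,KH]$.

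For $y\in I^N$, let $F_y:=\{h\in J:\ x_0+r(y)+Lh\in D\}$. The set $Y:=\{y:\ \#F_y\ge\delta H\}$ has density at least $\delta$. Define $F_y'$ and $Y'$ in the same way from $J'$.

For each $d\in Y-Y'$, choose $y\in Y$ and $y'\in Y'$ with $d=y-y'$. The set $k+r(d)+L(F_y-F_{y'}')$ is contained in $(k+(D-D)^+)\cap(T_{j-1},T_j]$. Let $\nu_d$ and $\rho$ be the images of $z^{k+r(d)}\tau$ and $|\tau|$ under $z\mapsto z^L$. Then $|\nu_d|\le\rho$, and $\widehat{\nu_d}=w(d)b_d$ on $F_y-F_{y'}'$. Lemma \ref{blowup} and Lemma \ref{cube}(a) give
\[
\|\tau\|=\rho(\T)\ge\frac14\sum_{d\in Y-Y'}w(d)\ge\frac1{4\epsilon}.\qedhere
\]
\end{proof}

\section{Some questions}\label{sec6}

To obtain a common frequently hypercyclic vector from the ergodic theorem, non-orthogonality of two ergodic measures with full support is enough. Theorem \ref{ergodic}(a) covers only equivalent ones.

\begin{question}
When do $\Bu$ and $\Bv$ admit non-orthogonal ergodic invariant measures with full support?
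\end{question}

The necessity parts of our proofs do not use the norm of $\ell_p$. The sufficiency parts do, since the processes we construct are unbounded.

\begin{question}
What replaces Theorems \ref{main} and \ref{equiv} on $c_0(\Z_+)$ when $|U_n|$ and $|V_n|$ tend to infinity very slowly?
\end{question}

\end{document}
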